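\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\Scott}{\mathsf{Scott}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\title{Scott's isomorphism theorem at $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every countable structure is determined, among countable structures, by an Ehrenfeucht--Fra\"iss\'e game whose clock is a countable ordinal. At $\aleph_1$ the clocks are wide Aronszajn trees. We show, relative to $\ZFC$ alone, that Scott's theorem can hold in full at $\aleph_1$. Consistently, for every structure $M$ of size $\aleph_1$ there is a Suslin tree $S$ such that a structure of size $\aleph_1$ is isomorphic to $M$ exactly when the second player wins the game with clock $S$. We also show that the theorem fails at $\aleph_1$ whenever $\mathfrak b=\aleph_1$.
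\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the classification of uncountable structures up to isomorphism. For countable structures there is a general method. By Scott's isomorphism theorem \cite{Sc}, each countable structure $M$ has a countable ordinal $\beta$ such that a countable structure $N$ is isomorphic to $M$ as soon as the second player wins the Ehrenfeucht--Fra\"iss\'e game on $M$ and $N$ with $\beta$ as a clock. Ordinal clocks allow only finite plays, which are too short for uncountable structures. The programme developed in \cite{HV,HT} and surveyed in \cite{Va} therefore uses trees as clocks.

\begin{de}
Let $M$ and $N$ be structures in the same vocabulary and let $T$ be a tree. In each round of the game $\EF^T(M,N)$, player I picks a node of $T$ strictly above all his earlier nodes, together with an element of one of the structures. Player II answers with an element of the other structure. The play continues, through limit rounds, for as long as I can pick a node. Player II wins if the chosen pairs form a partial isomorphism. We write $M\equiv^T N$ if she has a winning strategy.
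\end{de}

\begin{de}
A tree $T$ is a \textbf{universal equivalence tree} for $M$ if $M\equiv^T N$ implies $M\cong N$ for every structure $N$ of the same size and vocabulary as $M$. For a regular cardinal $\lambda$, let $\Scott(\lambda)$ be the statement:
\begin{quote}
Every structure of size $\lambda$ has a universal equivalence tree of size at most $\lambda$ with no chain of size $\lambda$.
\end{quote}
\end{de}

As clocks, countable trees without infinite chains amount to countable ordinals, so $\Scott(\aleph_0)$ is Scott's theorem. In $\Scott(\aleph_1)$ the clocks are the \textbf{wide Aronszajn trees}, that is, the trees of size $\aleph_1$ without uncountable chains. The content of the statement lies in the size of the clock. Any two non-isomorphic structures of size $\aleph_1$ are separated by some clock without uncountable chains \cite{HV}, and so a disjoint union of $2^{\aleph_1}$ such clocks is always a universal equivalence tree. The question is whether a clock no larger than the structure will do.

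Hyttinen and Tuuri \cite{HT} showed that the continuum hypothesis refutes $\Scott(\aleph_1)$. We show that $\Scott(\aleph_1)$ is nevertheless consistent. No large cardinals are needed, and the clocks can be taken to be Suslin trees.

\begin{thm}\label{thm:main}
Let $\theta$ be a regular cardinal with $\theta^{\aleph_1}=\theta$. There is a ccc forcing extension in which $2^{\aleph_0}=\theta$ and there are Suslin trees $C_\nu$, $\nu<\theta$, with the following property. For every structure $M$ of size $\aleph_1$, in any vocabulary, there is $\nu_0<\theta$ such that for all $\nu\in[\nu_0,\theta)$ and all structures $N$ of size $\aleph_1$ in that vocabulary,
\[
M\cong N\iff M\equiv^{C_\nu}N.
\]
In particular, $\Scott(\aleph_1)$ holds in the extension.
\end{thm}

The failure of the continuum hypothesis is not enough for this. Our second result shows that $\Scott(\aleph_1)$ fails, for instance, in the Cohen and random models.

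\begin{thm}\label{thm:neg}
Let $\lambda$ be a regular cardinal with $\mathfrak b\le\lambda=\cf([\lambda]^{\aleph_0},\subseteq)$. Then $\Scott(\lambda)$ fails, as witnessed by a structure in a finite vocabulary. In particular, $\Scott(\aleph_1)$ implies $\mathfrak b>\aleph_1$, and $\Scott(\lambda)$ fails whenever $\lambda^{\aleph_0}=\lambda$.
\end{thm}

Our notation follows \cite{Je}. Trees need not have a root. A \textbf{Suslin tree} is a tree of height $\omega_1$ with no uncountable chains or antichains. In a forcing poset, $q\le p$ means that $q$ is stronger than $p$. The cardinal $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination.

\subsection{Trees as clocks}

Our starting point is the paper of Kivim\"aki \cite{Ki}. Building on \cite{BKMV}, it obtains from a weakly compact cardinal a model with a universal wide Aronszajn tree. Such a tree is a strongest clock of size $\aleph_1$, and the interest in it comes from Scott analysis. Section 1.1 of \cite{Ki} identifies the missing analogue of Scott's isomorphism theorem as the unfinished part of that theory. It also recalls that a universal equivalence tree for $M$ yields a Scott sentence for $M$ in the logic whose quantifier ranks are trees. Theorem \ref{thm:main} supplies such a tree for every structure of size $\aleph_1$.

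The earlier positive results that I know concern particular classes of structures. Models of classifiable theories are treated in \cite{HT}. For linear orders of size $\aleph_1$ there is a positive consistency result with the failure of the continuum hypothesis, obtained from an inaccessible cardinal; see \cite{HT,Va}. Eklof, Foreman and Shelah \cite{EFS} showed that under the Proper Forcing Axiom a game of fixed countable length classifies the $\omega_1$-separable groups of size $\aleph_1$. Games of fixed countable length cannot do this for all structures, by a $\ZFC$ example of Shelah \cite{Sh907}.

On the negative side, the counterexamples of \cite{HT} assume $\lambda^{<\lambda}=\lambda$. For regular $\lambda=\lambda^{\aleph_0}$, Havlin and Shelah \cite{HaSh}, continuing \cite{Sh836}, construct for each clock a pair of non-isomorphic structures that it does not separate. Both members of their pair depend on the clock. For Theorem \ref{thm:neg} we need one structure that defeats all clocks. We use their method of Boolean groups, with two additions described in Section \ref{sec:neg}.

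The proof of Theorem \ref{thm:main} is a finite support iteration that adds Suslin trees and isomorphisms. The trees are added by Tennenbaum's forcing \cite{Te}. As in \cite{BKMV,Ki}, we exploit the freedom to reroute the branch below a node of a generic tree. There this freedom is used to embed trees into the generic one. Here it is used to produce partial automorphisms of a given structure. Working with several conditions that share an initial part recalls the splitting argument of Laver and Shelah \cite{LS}. Apart from textbook facts, the proofs are self-contained.

\subsection{Preliminaries}

We first remove the vocabulary and the game from the problem.

\begin{de}
A \textbf{colouring} is a function $A:\omega_1^{<\omega}\to\omega_1$. A \textbf{partial isomorphism} from a colouring $A$ to a colouring $B$ is a partial injection $f$ of $\omega_1$ into $\omega_1$ such that $A(\bar a)=B(f\bar a)$ for all tuples $\bar a$ from $\dom f$. It is an \textbf{isomorphism} if it is a permutation of $\omega_1$.
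\end{de}

\begin{lem}\label{lem:colour}
For every structure $M$ on $\omega_1$ there is a colouring $A$ with the following property. For every structure $N$ on $\omega_1$ in the same vocabulary there is a colouring $B$ such that the partial isomorphisms from $M$ to $N$ are exactly those from $A$ to $B$.
\end{lem}

\begin{proof}
Number the quantifier-free types of finite tuples in $M$ by distinct nonzero countable ordinals. Colour each tuple of $M$ or $N$ by the number of its type. Use the colour $0$ for types not realized in $M$.
\end{proof}

\begin{de}
Let $T$ be a tree. A \textbf{$T$-system} from a colouring $A$ to a colouring $B$ is a family $(h_x:x\in T)$ of partial isomorphisms from $A$ to $B$ such that:
\begin{enumerate}
\item if $x\le_T y$, then $h_x\subseteq h_y$;
\item for every $x\in T$ and finite $F\subseteq\omega_1$ there is $y\ge_T x$ with $F\subseteq\dom h_y\cap\ran h_y$.
\end{enumerate}
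\end{de}

Being a $T$-system is absolute, as long as $\omega_1$ is read as the same ordinal throughout.

\begin{lem}\label{lem:system}
Let $T$ be a tree of height $\omega_1$ in which every node has extensions on arbitrarily high levels. If $A\equiv^T B$, then there is a $T$-system from $A$ to $B$.
\end{lem}

\begin{proof}
Fix a winning strategy for II. For a node $x$ of height $\gamma$, let her follow it for $\gamma$ rounds against the following moves. In round $i$, player I picks the predecessor of $x$ of height $i$. He picks the element $j$ of $A$ if $i=2\cdot j$, and the element $j$ of $B$ if $i=2\cdot j+1$. Let $h_x$ be the resulting partial isomorphism. Then (1) is clear. If $\gamma$ is a limit ordinal, then $\gamma\subseteq\dom h_x\cap\ran h_x$, which gives (2).
\end{proof}

\section{The poset}

In this section we define the iteration. Until the chain condition has been proved, $\omega_1$ denotes the $\omega_1$ of the ground model $V$.

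\subsection{Adding clocks}

\begin{de}
The poset $\TT$ consists of the finite trees $t$ whose nodes are countable ordinals and whose order $<_t$ is contained in the order of the ordinals. We let $t'\le t$ if $t\subseteq t'$ and the two tree orders agree on $t$.
\end{de}

Any ordinal not in a condition can be added to it as an isolated node. Any two ordinals larger than all nodes of a condition can be added as incomparable extensions of a given node. Hence the union of a generic filter is a tree on $\omega_1$, and every condition in the filter is a suborder of it. The predecessors of a node are smaller ordinals, and every node has pairs of incomparable extensions that are arbitrarily large as ordinals.

\begin{de}
A \textbf{marked tree} is a pair $(t,m)$, where $t\in\TT$ and $m$ is a chain in $t$, possibly empty. We let $(t',m')\le(t,m)$ if $t'\le t$ and $m'\supseteq m$.
\end{de}

\begin{lem}\label{lem:knaster}
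Every sequence $((t_\alpha,m_\alpha):\alpha<\omega_1)$ of marked trees has an uncountable subsequence whose members are pairwise compatible.
\end{lem}

\begin{proof}
Thin out so that the sets $t_\alpha$ form a $\Delta$-system with root $r$, and so that for $\alpha<\beta$:
\begin{itemize}
\item $r<t_\alpha\setminus r<t_\beta\setminus r$ as sets of ordinals;
\item the increasing bijection $t_\alpha\to t_\beta$ is a tree isomorphism that carries $m_\alpha$ onto $m_\beta$.
\end{itemize}
This bijection fixes $r$ pointwise, and $r$ is downward closed in both trees. So the union $t$ of the two trees extends both. If $m_\alpha\subseteq r$, then $m_\alpha=m_\beta$ and we are done.

Otherwise let $x_\alpha$ and $x_\beta$ be the top nodes of $m_\alpha$ and $m_\beta$. They lie outside $r$. Let $s$ be the least node of $t_\beta\setminus r$ with $s\le_{t_\beta}x_\beta$. Enlarge the order of $t$ by putting $a$ below $a'$ whenever
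\[
a\le_{t_\alpha}x_\alpha\quad\text{and}\quad s\le_{t_\beta}a'.
\]
The predecessors of $s$ in $t_\beta$ are exactly the elements of $r$ that lie below $x_\alpha$ in $t_\alpha$. Thus no new relation is created inside $t_\alpha$ or inside $t_\beta$. The predecessors of a node $a'\ge_{t_\beta}s$ now form the chain up to and including $x_\alpha$, followed by the interval $[s,a')$ of $t_\beta$. Other nodes keep their predecessors. We obtain a common extension of $t_\alpha$ and $t_\beta$ in which $m_\alpha\cup m_\beta$ is a chain.
\end{proof}

\subsection{Adding isomorphisms}

Fix $\theta$ as in Theorem \ref{thm:main}. Call an ordinal $\zeta<\theta$ a \textbf{base} if it is zero or a limit. The \textbf{tree stages} are the ordinals $\zeta$ and $\zeta+1$, where $\zeta$ is a base. All other ordinals below $\theta$ are \textbf{isomorphism stages}.

We define posets $\PP_\eta$, $\eta\le\theta$, by recursion. At an isomorphism stage $\xi$ we also define a $\PP_\xi$-name $\dot\QQ_\xi$ for a set of finite partial injections of $\omega_1$ that contains the empty map and is ordered by reverse inclusion.

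\begin{de}
A condition in $\PP_\eta$ is a function $p$ on $\eta$ such that $p(\xi)=\emptyset$ for all but finitely many $\xi$, and for every $\xi<\eta$ we have $p\rest\xi\in\PP_\xi$ and:
\begin{enumerate}
\item if $\xi$ is a tree stage, then $p(\xi)\in\TT$;
\item if $\xi$ is an isomorphism stage, then $p(\xi)$ is a finite partial injection of $\omega_1$ and $p\rest\xi\Vdash p(\xi)\in\dot\QQ_\xi$.
\end{enumerate}
We let $q\le p$ if $q(\xi)\le p(\xi)$ in $\TT$ at all tree stages and $q(\xi)\supseteq p(\xi)$ at all isomorphism stages.
\end{de}

The iterands consist of finite objects from $V$, so this is a dense part of the usual finite support iteration. We write $G_\eta$ for a generic filter on $\PP_\eta$. Two standard facts will be used often. Let $p\in\PP_\eta$ and $\xi\le\eta$.
\begin{enumerate}
\item[(F1)] If $q\le p\rest\xi$ in $\PP_\xi$, then $q^\frown p\rest[\xi,\eta)$ is a condition extending $p$.
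\item[(F2)] If $p\rest\xi\in G_\xi$, then in a forcing extension of $V[G_\xi]$ there is a $V$-generic filter on $\PP_\eta$ that extends $G_\xi$ and contains $p$.
\end{enumerate}

Let $T_\xi$ be the tree added at a tree stage $\xi$. For a base $\zeta$, let $S_\zeta$ be the disjoint union of $T_\zeta$ and $T_{\zeta+1}$. The trees $S_\zeta$ will be our clocks. If $h$ is an $S_\zeta$-system, we write $h^0_x$ for its members indexed by $x\in T_\zeta$ and $h^1_y$ for those indexed by $y\in T_{\zeta+1}$.

\begin{de}
A \textbf{task} at stage $\eta$ is a quadruple $(\zeta,\dot A,\dot B,\dot h)$ such that:
\begin{enumerate}
\item $\zeta$ is a base and $\zeta+1<\eta$;
\item $\dot A$ is a $\PP_\zeta$-name for a colouring;
\item $\dot B$ and $\dot h$ are $\PP_\eta$-names, and $\PP_\eta$ forces that $\dot B$ is a colouring and $\dot h$ is an $\dot S_\zeta$-system from $\dot A$ to $\dot B$.
\end{enumerate}
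\end{de}

The essential requirement is (2): the colouring $A$ is present before the clock $S_\zeta$ is added. Tasks exist at every isomorphism stage, since we may take $B=A$ and let all members of the system be the identity. We choose one task at each isomorphism stage. The choice is arbitrary until Section \ref{sec:conclusion}.

\begin{de}\label{de:Q}
Let $(\zeta,\dot A,\dot B,\dot h)$ be the task chosen at the isomorphism stage $\eta$.
\begin{enumerate}
\item In $V[G_\zeta]$, a finite partial injection $\sigma$ of $\omega_1$ is a \textbf{switch} if there are $q\in\PP_\eta$ and nodes $x\in q(\zeta)$, $y\in q(\zeta+1)$ such that $q\rest\zeta\in G_\zeta$ and
\[
q\Vdash_{\PP_\eta}\sigma\subseteq(\dot h^1_y)^{-1}\circ\dot h^0_x.
\]
\item In $V[G_\zeta]$, let $\Gamma_\eta$ be the set of all compositions
\[
\sigma_k^{\eps_k}\circ\dots\circ\sigma_1^{\eps_1},
\]
where $1\le k<\omega$, each $\sigma_l$ is a switch, and each $\eps_l$ is $1$ or $-1$. These are compositions of partial maps.
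\item In $V[G_\eta]$, let $\QQ_\eta$ be the set of all $f$ such that
\[
f\subseteq h^0_x\circ\gamma\quad\text{for some }x\in T_\zeta\text{ and }\gamma\in\Gamma_\eta.
\]
\end{enumerate}
\end{de}

The empty map is a switch, so it belongs to $\QQ_\eta$. This completes the definition of the iteration. Note that the condition $q$ in (1) need not belong to $G_\eta$. It only has to agree with the generic filter below $\zeta$.

\section{Properties of the poset}

We show that $\QQ_\eta$ adds an isomorphism from $A$ to $B$, and that the iteration satisfies a strong form of the countable chain condition.

Here is the idea. A cofinal branch through the clock would glue the maps $h_x$ into an isomorphism, but we must not add such a branch. Maps attached to incomparable nodes need not be compatible, so we correct them by partial automorphisms of $A$. To find enough of these, we use the fact that $A$ lies in $V[G_\zeta]$. Any way in which the iteration could have continued past $\zeta$ yields partial automorphisms of the same $A$, although the trees, the colouring $B$ and the system $h$ may come out differently. Nodes that are incomparable in the actual tree may be comparable in another continuation, and in that continuation their maps do glue.

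A condition in $\QQ_\eta$ thus rests on one actual continuation and finitely many hypothetical ones, all with the same part below $\zeta$. To amalgamate two conditions, we have to amalgamate all of these at once and keep their common part common. We therefore prove the chain condition for finite families of conditions with prescribed agreements.

\subsection{Density}

Fix an isomorphism stage $\eta$ with task $(\zeta,\dot A,\dot B,\dot h)$.

\begin{lem}\label{lem:gamma}
In $V[G_\zeta]$, every $\gamma\in\Gamma_\eta$ is a partial isomorphism from $A$ to $A$. For every $a<\omega_1$, it has an extension in $\Gamma_\eta$ with $a$ in its domain and range.
\end{lem}

\begin{proof}
Let $\sigma$ be a switch, witnessed by $q,x,y$. By (F2), take a generic filter $G'$ on $\PP_\eta$ that extends $G_\zeta$ and contains $q$. Let $B'$ and $g$ be the interpretations of $\dot B$ and $\dot h$ by $G'$. The interpretation of $\dot A$ is still $A$. So $\sigma\subseteq(g^1_y)^{-1}\circ g^0_x$ is a partial isomorphism from $A$ to $A$, and this statement is absolute.

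Working in the trees of $V[G']$, choose successively:
\begin{itemize}
\item $x'\ge x$ with $a\in\dom g^0_{x'}$;
\item $y'\ge y$ with $a\in\dom g^1_{y'}$ and $g^0_{x'}(a)\in\ran g^1_{y'}$;
\item $x''\ge x'$ with $g^1_{y'}(a)\in\ran g^0_{x''}$.
\end{itemize}
Then $(g^1_{y'})^{-1}\circ g^0_{x''}$ has a finite restriction $\sigma'\supseteq\sigma$ with $a$ in its domain and range. Some $q'\in G'$ forces this and contains the nodes $x''$ and $y'$ at the coordinates $\zeta$ and $\zeta+1$. Since $q'\rest\zeta\in G_\zeta$, the map $\sigma'$ is a switch in $V[G_\zeta]$.

This proves both assertions for switches and their inverses. For a composition, extend the factors from right to left to put $a$ into the domain, and then from left to right to put $a$ into the range.
\end{proof}

\begin{lem}\label{lem:iso}
Forcing with $\QQ_\eta$ over $V[G_\eta]$ adds an isomorphism from $A$ to $B$.
\end{lem}

\begin{proof}
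By Lemma \ref{lem:gamma}, every condition is a partial isomorphism from $A$ to $B$. Let $f\subseteq h^0_x\circ\gamma$ be a condition and let $a<\omega_1$. To add $a$ to the domain, extend $\gamma$ so that $a\in\dom\gamma$, and then move $x$ up so that $\gamma(a)\in\dom h^0_x$. To add $a$ to the range, move $x$ up so that $a\in\ran h^0_x$, and then extend $\gamma$ so that $(h^0_x)^{-1}(a)\in\ran\gamma$. The union of a generic filter is therefore an isomorphism.
\end{proof}

The next lemma says that a condition in $\QQ_\eta$ makes no commitment about a branch through $T_\zeta$.

\begin{lem}\label{lem:move}
In $V[G_\eta]$, for every $f\in\QQ_\eta$ and every $x\in T_\zeta$ there are $x'\ge x$ in $T_\zeta$ and $\gamma'\in\Gamma_\eta$ with $f\subseteq h^0_{x'}\circ\gamma'$.
\end{lem}

\begin{proof}
Suppose $f\subseteq h^0_z\circ\gamma$, and let $F=\ran f$. Choose $x'\ge x$ and $y\in T_{\zeta+1}$ with $F\subseteq\ran h^0_{x'}\cap\ran h^1_y$. Put
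\begin{align*}
\sigma&=\{((h^0_z)^{-1}(a),\,(h^1_y)^{-1}(a)):a\in F\},\\
\tau&=\{((h^0_{x'})^{-1}(a),\,(h^1_y)^{-1}(a)):a\in F\}.
\end{align*}
Both maps are switches, as witnessed by conditions in $G_\eta$. The map $\gamma'=\tau^{-1}\circ\sigma\circ\gamma$ is as required.
\end{proof}

\subsection{Marked conditions}

\begin{de}
For $\eta\le\theta$, a \textbf{marked condition} of length $\eta$ is a pair $b=(p^b,m^b)$. Here $p^b\in\PP_\eta$, and $m^b$ is a function on $\eta$ such that $m^b(\xi)$ is a chain in $p^b(\xi)$ at tree stages and is empty at isomorphism stages. Let $\BB_\eta$ be the set of marked conditions of length $\eta$, ordered by
\[
c\le b\iff p^c\le p^b\text{ and }m^c(\xi)\supseteq m^b(\xi)\text{ for all }\xi<\eta.
\]
\end{de}

We regard $b$ as the sequence of pairs $b(\xi)=(p^b(\xi),m^b(\xi))$, so restrictions and concatenations apply to the marks as well. Fact (F1) holds for marked conditions. We write $b\Vdash\varphi$ for $p^b\Vdash_{\PP_\eta}\varphi$.

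For the rest of this subsection, let $\eta$ be an isomorphism stage with task $(\zeta,\dot A,\dot B,\dot h)$. For $b\in\BB_\eta$ and $j<2$, let $\dot h^j[b]$ be a name for
\[
\bigcup\{h^j_x:x\in m^b(\zeta+j)\}.
\]
Then $b$ forces that $\dot h^j[b]$ is the map attached to the top node of $m^b(\zeta+j)$, or is empty if there is no such node. Moreover,
\begin{equation}\label{eq:mono}
c\le b\quad\text{implies}\quad c\Vdash\dot h^j[b]\subseteq\dot h^j[c].
\end{equation}

\begin{de}\label{de:cert}
Let $b\in\BB_\eta$ and let $f$ be a finite partial injection of $\omega_1$. A \textbf{certificate for $f$ at $b$} is a nonempty finite sequence $((e_l,\sigma_l,\eps_l):1\le l\le k)$, where $e_l\in\BB_\eta$, $\sigma_l$ is a finite partial injection of $\omega_1$, and $\eps_l\in\{1,-1\}$, such that:
\begin{enumerate}
\item[(C1)] $e_l\rest\zeta=b\rest\zeta$ for every $l$;
\item[(C2)] $e_l\Vdash\sigma_l\subseteq(\dot h^1[e_l])^{-1}\circ\dot h^0[e_l]$ for every $l$;
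\item[(C3)] $b\Vdash f\subseteq\dot h^0[b]\circ\sigma_k^{\eps_k}\circ\dots\circ\sigma_1^{\eps_1}$.
\end{enumerate}
\end{de}

\begin{lem}\label{lem:cert}
Let $b$ and $f$ be as in Definition \ref{de:cert}.
\begin{enumerate}
\item If $f$ has a certificate at $b$, then $b\Vdash f\in\dot\QQ_\eta$.
\item If $f$ has a certificate at $b$, then it has one at every $c\le b$.
\item If $b\Vdash f\in\dot\QQ_\eta$, then $f$ has a certificate at some $c\le b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $p^b\in G_\eta$. By (C1), $p^{e_l}\rest\zeta\in G_\zeta$. By (C2), each $\sigma_l$ is a switch: either it is empty, or $p^{e_l}$ and the top marked nodes at $\zeta$ and $\zeta+1$ witness this. Now (C3) gives $f\in\QQ_\eta$.

(2) Replace each $e_l$ by $(c\rest\zeta)^\frown e_l\rest[\zeta,\eta)$, and use \eqref{eq:mono}.

(3) Take a generic filter $G_\eta$ containing $p^b$. By Lemma \ref{lem:move}, there are a node $x'\in T_\zeta$ above or equal to every node of $m^b(\zeta)$, switches $\sigma_l$ and signs $\eps_l$ such that
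\[
f\subseteq h^0_{x'}\circ\sigma_k^{\eps_k}\circ\dots\circ\sigma_1^{\eps_1}.
\]
Let $q_l,x_l,y_l$ witness that $\sigma_l$ is a switch. Choose $p\le p^b$ in $G_\eta$ that forces the displayed inclusion and satisfies $x'\in p(\zeta)$ and $p\rest\zeta\le q_l\rest\zeta$ for all $l$.

Let $c$ be $p$ with the marks of $b$ and the additional mark $x'$ at $\zeta$. The marks at $\zeta$ form a chain because $p(\zeta)$ is a suborder of $T_\zeta$. Let $e_l$ be $c\rest\zeta$ followed by $q_l\rest[\zeta,\eta)$, where the latter is marked by $\{x_l\}$ at $\zeta$, by $\{y_l\}$ at $\zeta+1$, and nowhere else. By (F1), $e_l\in\BB_\eta$ and $p^{e_l}\le q_l$. The triples $(e_l,\sigma_l,\eps_l)$ form a certificate for $f$ at $c$.
\end{proof}

\subsection{Amalgamation}

\begin{de}
A \textbf{shape} is a function $d$ from $I\times I$ to the ordinals, where $I$ is a finite set. For $\eta\le\theta$, let $\BB^d_\eta$ be the set of families $\bar b=(b_i:i\in I)$ of elements of $\BB_\eta$ such that
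\[
b_i\rest d(i,j)=b_j\rest d(i,j)\quad\text{for all }i,j\in I.
\]
If $d(i,j)\ge\eta$, this means $b_i=b_j$. The order on $\BB^d_\eta$ is coordinatewise.
\end{de}

For $\xi\le\eta$, restricting every member to $\xi$ maps $\BB^d_\eta$ into $\BB^d_\xi$. One member of a family can always be strengthened without disturbing the shape.

\begin{lem}\label{lem:one}
If $\bar b\in\BB^d_\eta$, $k\in I$ and $c\le b_k$, then there is $\bar c\le\bar b$ in $\BB^d_\eta$ with $c_k=c$.
\end{lem}

\begin{proof}
For $i\in I$, let $\xi_i\le\eta$ be the largest ordinal with $b_i\rest\xi_i=b_k\rest\xi_i$, and put
\[
c_i=(c\rest\xi_i)^\frown b_i\rest[\xi_i,\eta).
\]
Then $c_i\le b_i$ by (F1), and $c_k=c$. Suppose $\xi\le\eta$ and $b_i\rest\xi=b_j\rest\xi$. Either both $\xi_i$ and $\xi_j$ are at least $\xi$, or $\xi_i=\xi_j$. In each case $c_i\rest\xi=c_j\rest\xi$.
\end{proof}

\begin{lem}[Amalgamation Lemma]\label{lem:amalg}
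Let $\eta\le\theta$ and let $d$ be a shape. For every sequence $(\bar b^\alpha:\alpha<\omega_1)$ in $\BB^d_\eta$ there are $\alpha\ne\beta$ such that $\bar b^\alpha$ and $\bar b^\beta$ have a common extension in $\BB^d_\eta$.
\end{lem}

\begin{proof}
We argue by induction on the length, for all shapes simultaneously. Length $0$ is trivial.

\medskip\noindent\textbf{Limit length $\eta$.}
Let $s_\alpha$ be the finite set of coordinates at which some $b^\alpha_i$ is nontrivial. Thin out so that the sets $s_\alpha$ form a $\Delta$-system, and choose $\xi<\eta$ above its root. The induction hypothesis gives $\alpha\neq\beta$ and a common extension $\bar c\in\BB^d_\xi$ of the restrictions of $\bar b^\alpha$ and $\bar b^\beta$ to $\xi$.

Prolong each $c_i$ to length $\eta$ by copying $b^\alpha_i$ on $s_\alpha\setminus\xi$, copying $b^\beta_i$ on $s_\beta\setminus\xi$, and using the trivial value elsewhere. The two sets are disjoint. By induction on $\iota\in[\xi,\eta]$, the sequence $c_i\rest\iota$ is a marked condition below $b_i^\alpha\rest\iota$ and $b_i^\beta\rest\iota$. The prolonged family has shape $d$ because $\bar c$, $\bar b^\alpha$ and $\bar b^\beta$ do.

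\medskip\noindent\textbf{Length $\eta+1$, where $\eta$ is a tree stage.}
Apply Lemma \ref{lem:knaster} once for each $i\in I$. We may then assume that for every $i$ the marked trees $b^\alpha_i(\eta)$, $\alpha<\omega_1$, are pairwise compatible. The induction hypothesis gives $\alpha\ne\beta$ and a common extension $\bar c\in\BB^d_\eta$ of the restrictions to $\eta$. Prolong $c_i$ by a common extension of $b^\alpha_i(\eta)$ and $b^\beta_i(\eta)$, chosen so as to depend only on this pair of marked trees. If $d(i,j)>\eta$, then $i$ and $j$ give the same pair. So the shape is preserved.

\medskip\noindent\textbf{Length $\eta+1$, where $\eta$ is an isomorphism stage.}
Let $(\zeta,\dot A,\dot B,\dot h)$ be the task at $\eta$. Let $f^\alpha_i$ be the finite map at the last coordinate of $b^\alpha_i$. Then $b^\alpha_i\rest\eta\Vdash f^\alpha_i\in\dot\QQ_\eta$.

For each $\alpha$, go through the indices $i\in I$ one at a time, applying Lemma \ref{lem:cert}(3) and Lemma \ref{lem:one}. By Lemma \ref{lem:cert}(2), an index that has been treated still has a certificate after the later steps. We obtain $\bar a^\alpha\in\BB^d_\eta$ with $a^\alpha_i\le b^\alpha_i\rest\eta$ and, for each $i$, a certificate
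\[
((e^\alpha_{i,l},\sigma^\alpha_{i,l},\eps_{i,l}):1\le l\le k_i)
\]
for $f^\alpha_i$ at $a^\alpha_i$. After thinning out, the lengths $k_i$ and the signs $\eps_{i,l}$ do not depend on $\alpha$, as the notation indicates.

Enlarge $I$ by new indices $(i,l)$, for $i\in I$ and $1\le l\le k_i$. Extend $d$ to a shape $d^*$ on the enlarged set by putting $d^*(i,(i,l))=\zeta$ and giving all other new pairs the value $0$. By (C1), for each $\alpha$ the conditions $a^\alpha_i$ and $e^\alpha_{i,l}$ together form an element of $\BB^{d^*}_\eta$. Apply the induction hypothesis to the shape $d^*$. We get $\alpha\ne\beta$, a family $\bar c\in\BB^d_\eta$ and marked conditions $e_{i,l}\in\BB_\eta$ such that
\[
c_i\le a^\alpha_i,a^\beta_i,\qquad e_{i,l}\le e^\alpha_{i,l},e^\beta_{i,l},\qquad e_{i,l}\rest\zeta=c_i\rest\zeta.
\]
Put $\sigma_{i,l}=\sigma^\alpha_{i,l}\cup\sigma^\beta_{i,l}$ and $f_i=f^\alpha_i\cup f^\beta_i$.

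\begin{claim}\label{claim:union}
For each $i\in I$, the set $f_i$ is a partial injection, and the triples $(e_{i,l},\sigma_{i,l},\eps_{i,l})$ form a certificate for $f_i$ at $c_i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:union}]
Clause (C1) holds by the choice of $e_{i,l}$. By \eqref{eq:mono} and (C2) for the two given certificates, $e_{i,l}$ forces that both $\sigma^\alpha_{i,l}$ and $\sigma^\beta_{i,l}$ are contained in the partial injection
\[
(\dot h^1[e_{i,l}])^{-1}\circ\dot h^0[e_{i,l}].
\]
So $\sigma_{i,l}$ is a partial injection and (C2) holds. Composition and inversion are monotone under inclusion, and the two given certificates have the same signs. Hence, by \eqref{eq:mono} and (C3) for them, $c_i$ forces that both $f^\alpha_i$ and $f^\beta_i$ are contained in the partial injection
\[
\dot h^0[c_i]\circ\sigma_{i,k_i}^{\eps_{i,k_i}}\circ\dots\circ\sigma_{i,1}^{\eps_{i,1}}.
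\]
So $f_i$ is a partial injection and (C3) holds.
\end{proof}

By Lemma \ref{lem:cert}(1), $c_i\Vdash f_i\in\dot\QQ_\eta$. Prolonging $c_i$ by $f_i$ therefore gives a common extension of $b^\alpha_i$ and $b^\beta_i$ in $\BB_{\eta+1}$. If $d(i,j)>\eta$, then $c_i=c_j$, $f^\alpha_i=f^\alpha_j$ and $f^\beta_i=f^\beta_j$. Hence the prolonged family has shape $d$.
\end{proof}

\begin{cor}\label{cor:ccc}
For every $\eta\le\theta$, the posets $\BB_\eta$ and $\PP_\eta$ are ccc.
\end{cor}

\begin{proof}
For $\BB_\eta$, take $I$ to be a singleton. For $\PP_\eta$, regard its conditions as marked conditions with no marks.
\end{proof}

\section{Keeping the clocks Suslin}

It remains to see that the isomorphisms are added without damage to the trees. This is already contained in the chain condition of $\BB_\theta$.

\begin{prop}\label{prop:suslin}
In $V[G_\theta]$, every $T_\xi$ is a Suslin tree in which each node has extensions on arbitrarily high levels. The same holds for every $S_\zeta$.
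\end{prop}

\begin{proof}
Suppose that $p$ forces $\dot X$ to be an uncountable antichain of $T_\xi$. Choose conditions $p_\alpha\le p$ and distinct nodes $x_\alpha\in p_\alpha(\xi)$, for $\alpha<\omega_1$, such that $p_\alpha\Vdash x_\alpha\in\dot X$. Mark $p_\alpha$ by $\{x_\alpha\}$ at the coordinate $\xi$. By Corollary \ref{cor:ccc}, two of these marked conditions have a common extension. It forces that two distinct elements of $\dot X$ are comparable, a contradiction.

In particular, the levels of $T_\xi$ are countable. Every node has countably many predecessors and uncountably many extensions. So $T_\xi$ has height $\omega_1$, and every node has extensions on arbitrarily high levels.

Suppose that $K$ is an uncountable chain, which we may take to be downward closed. Each $x\in K$ has two incomparable extensions, and hence an extension $x'\notin K$. Recursively choose $x_\alpha\in K$, $\alpha<\omega_1$, of height greater than the heights of all $x'_\beta$ with $\beta<\alpha$. If $\beta<\alpha$ and $x'_\beta$ were below $x'_\alpha$, it would be below $x_\alpha$ and so would belong to $K$. Thus the nodes $x'_\alpha$ form an uncountable antichain, a contradiction.

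All these properties pass to the disjoint union of two trees.
\end{proof}

\section{A structure without a clock}\label{sec:neg}

In this section we prove Theorem \ref{thm:neg}. Fix a regular cardinal $\lambda$ with $\mathfrak b\le\lambda=\cf([\lambda]^{\aleph_0},\subseteq)$. As in \cite{Sh836,HaSh}, the structures are inverse systems built from Boolean groups, whose generators record pieces of plays. We make two additions. The order of the clock is treated as a further set of variables, which makes one of the two structures independent of the clock. And an unbounded family of functions takes over the role played there by countable index sets.

\subsection{The structures}

Let $W$ be the disjoint union of $\lambda\times\lambda$ and $\lambda$. We call its elements \textbf{basic variables}. Those in $\lambda\times\lambda$ are \textbf{order variables} and those in $\lambda$ are \textbf{clock variables}.

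\begin{lem}\label{lem:catch}
There is a family $\mathcal F$ of at most $\lambda$ functions $F:\lambda\times\lambda\to[W]^{<\omega}$, each taking a nonempty value at only countably many points, with the following property. If $U$ is a function from a countably infinite subset of $\lambda\times\lambda$ to $[W]^{<\omega}$, then some $F\in\mathcal F$ satisfies $U(v)\subseteq F(v)$ for infinitely many $v\in\dom U$.
\end{lem}

\begin{proof}
Fix a cofinal family of $\lambda$ countably infinite subsets of $W$, each with an enumeration in type $\omega$. Fix also an unbounded family of at most $\lambda$ increasing functions in $\omega^\omega$. For a set $D=\{w_n:n<\omega\}$ from the first family and a function $g$ from the second, put into $\mathcal F$ the function given by
\[
F(w_n)=\{w_k:k\le g(n)\}\quad\text{for }w_n\in\lambda\times\lambda,
\]
and by $F(v)=\emptyset$ for $v\notin D$.

Given $U$, choose $D$ that includes $\dom U$ and all the sets $U(v)$. Let $J=\{n:w_n\in\dom U\}$. For $n\in J$, choose $u(n)$ with $U(w_n)\subseteq\{w_k:k\le u(n)\}$. Some $g$ in our family satisfies $g(n)\ge u(n)$ for infinitely many $n\in J$. Otherwise, as the functions are increasing, they would all be eventually dominated by $n\mapsto u(\min(J\setminus n))$. The function $F$ defined from $D$ and $g$ is as required.
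\end{proof}

An \textbf{assignment} is a function $\pi$ that gives a value in $\{0,1\}$ to every order variable and a value $\pi(\xi)=(x_\xi,\alpha_\xi)\in\lambda\times\lambda$ to every clock variable $\xi$ below some $\delta<\lambda$, in such a way that
\begin{equation}\label{eq:assign}
\xi<\alpha_\xi,\qquad\text{and if }\xi<\xi'\text{, then }\pi(\xi)=\pi(\xi')\text{ or }\pi(x_\xi,x_{\xi'})=1.
\end{equation}
For each $\xi<\lambda$ and $F\in\mathcal F$ we introduce a \textbf{compound variable} $z=[\xi,F]$. If $\pi$ is defined on $\xi$ and on all of $\bigcup\ran F$, we give $z$ the value
\[
\pi(z)=\pi\rest\bigl(\{\xi\}\cup F(\pi(\xi))\bigr),
\]
which is a finite function. We say that $\pi$ \textbf{covers} a finite set $u$ of variables, basic or compound, if it gives a value to each of them. This holds whenever $\delta$ is large enough.

Let $X_u$ be the set of restrictions $\pi\rest u$ of assignments that cover $u$. Let $H_u$ be the vector space over $\mathbb F_2$ with basis $X_u$. We identify its elements with the finite subsets of $X_u$. For $u\subseteq u'$, restriction induces a linear map $\rho_{u'u}:H_{u'}\to H_u$. Explicitly, for $c\in H_{u'}$ and $Y\subseteq X_u$,
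\begin{equation}\label{eq:parity}
|\rho_{u'u}(c)\cap Y|\equiv|\{s\in c:s\rest u\in Y\}|\pmod 2.
\end{equation}
There are $\lambda$ sets $u$, and each $H_u$ has size at most $\lambda$.

Let $T$ be a tree whose nodes are ordinals below $\lambda$, and let $r:\lambda\times\lambda\to2$ be the characteristic function of $<_T$. Write $u^\circ$ for the set of order variables in $u$, and define
\[
M_u=\{c\in H_u:\rho_{uu^\circ}(c)=0\},\qquad
N_u=\{c\in H_u:\rho_{uu^\circ}(c)=\{r\rest u^\circ\}\}.
\]
Both families are closed under the maps $\rho_{u'u}$.

Fix an enumeration of the sets $u$ in type $\lambda$. The universe of the structure $M$ is the disjoint union of $\lambda$ and the sets $M_u$. It carries three binary relations: the order of $\lambda$, the relation that links each element of $M_u$ to the index of $u$, and the union of the graphs of the maps $\rho_{u'u}$. The structure $N^T$ is defined in the same way from the sets $N_u$. Both have size $\lambda$, and $M$ does not depend on $T$.

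\subsection{Equivalence without isomorphism}

Assume now that $T$ has no chain of size $\lambda$. Theorem \ref{thm:neg} follows from the next two lemmas.

\begin{lem}
$M\equiv^T N^T$.
\end{lem}

\begin{proof}
Suppose that an assignment $\pi$ agrees with $r$ on the order variables. For each $u$ covered by $\pi$, the map $c\mapsto c+\{\pi\rest u\}$ is a bijection from $M_u$ onto $N_u$. These bijections commute with the maps $\rho_{u'u}$. Together with the identity on $\lambda$, they form a partial isomorphism, and it grows when $\pi$ is extended.

Player II maintains such an assignment, starting with no clock variables, and answers according to this partial isomorphism. Suppose that $\pi$ is defined on the clock variables below $\delta$ and that I picks the node $x$. She chooses $\delta'\in(\delta,\lambda)$ and sets $\pi(\xi)=(x,\delta')$ for $\delta\le\xi<\delta'$. If the element picked by I lies in $M_u$ or $N_u$, she takes $\delta'$ so large that $u$ is covered. Condition \eqref{eq:assign} is preserved because $x$ lies above all earlier nodes. At limit rounds she takes unions. These are assignments, since every play has length less than $\lambda$ and $\lambda$ is regular.
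\end{proof}

\begin{lem}
$M\not\cong N^T$.
\end{lem}

\begin{proof}
An isomorphism would fix $\lambda$ pointwise and so map each $M_u$ onto $N_u$. Let $c_u\in N_u$ be the image of $0\in M_u$. Then $\rho_{u'u}(c_{u'})=c_u$ whenever $u\subseteq u'$. For $\xi<\lambda$, let
\[
E_\xi=\{s(\xi):s\in c_u\text{ for some finite }u\subseteq W\text{ with }\xi\in u\}.
\]
This set is nonempty, since every element of $N_u$ has odd size.

\begin{claim}\label{claim:finite}
Each $E_\xi$ is finite.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:finite}]
Suppose not. For each $v$ in a countably infinite subset of $E_\xi$, choose a finite $U(v)\subseteq W$ containing $\xi$ and $s_v\in c_{U(v)}$ with $s_v(\xi)=v$. Let $F$ be given by Lemma \ref{lem:catch}, and let $z=[\xi,F]$.

Consider any $v$ with $U(v)\subseteq F(v)$, and put $u=U(v)\cup\{z\}$. By the definition of the value of $z$, every $s\in X_u$ satisfies
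\[
s\rest U(v)=s_v\iff s(z)\supseteq s_v.
\]
By \eqref{eq:parity}, an odd number of elements of $c_u$ satisfy the left side. By \eqref{eq:parity} again, an odd number of elements $s\in c_{\{z\}}$ satisfy $s(z)\supseteq s_v$. So there is at least one. Different $v$ give different elements, because $s(z)(\xi)=v$. Hence $c_{\{z\}}$ is infinite, a contradiction.
\end{proof}

For finite $u\subseteq W$, let $K_u$ be the set of all $\pi\in\prod_{\xi<\lambda}E_\xi$ such that $(\pi\cup r)\rest u\in X_u$. Since $c_u\in N_u$, some element of $c_u$ agrees with $r$ on $u^\circ$, so $K_u$ is nonempty. The sets $K_u$ are closed in the product of the finite discrete spaces $E_\xi$, and they decrease as $u$ grows. By compactness, some $\pi$ belongs to all of them.

Write $\pi(\xi)=(x_\xi,\alpha_\xi)$. For $\xi<\xi'$, apply \eqref{eq:assign} to the set $u=\{\xi,\xi',(x_\xi,x_{\xi'})\}$. We see that $\xi<\alpha_\xi$, and that either $\pi(\xi)=\pi(\xi')$ or $x_\xi<_Tx_{\xi'}$. Choose $\xi_i$, $i<\lambda$, so that $\xi_j\ge\alpha_{\xi_i}$ whenever $i<j$. The ordinals $\alpha_{\xi_i}$ are then strictly increasing, so the values $\pi(\xi_i)$ are distinct. Hence the nodes $x_{\xi_i}$ form a chain of size $\lambda$ in $T$, a contradiction.
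\end{proof}

\section{Conclusion}\label{sec:conclusion}

We now choose the tasks and finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
However the tasks are chosen, each $\PP_\eta$ is ccc and has size at most $\theta$. Colourings and $S_\zeta$-systems are subsets of fixed sets of size $\aleph_1$. So, up to forced equality of names, there are at most $\theta^{\aleph_1}=\theta$ tasks at each stage. By absoluteness, a task at one stage is a task at every later stage. The usual bookkeeping therefore arranges that every task at any stage below $\theta$ is chosen at some later isomorphism stage.

Let $G$ be generic for the resulting poset $\PP_\theta$. Each tree stage adds a new real, namely the restriction of its tree to $\omega$. Together with the count of names, this gives $2^{\aleph_0}=\theta$. Put $C_\nu=S_{\omega\cdot\nu}$ for $\nu<\theta$. These are Suslin trees by Proposition \ref{prop:suslin}.

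In $V[G]$, let $M$ be a structure on $\omega_1$ and let $A$ be the colouring given by Lemma \ref{lem:colour}. Since $\PP_\theta$ is ccc and $\theta>\aleph_1$ is regular, $A\in V[G_{\omega\cdot\nu_0}]$ for some $\nu_0<\theta$. Let $\nu\in[\nu_0,\theta)$ and put $\zeta=\omega\cdot\nu$. Choose a $\PP_\zeta$-name $\dot A$ for a colouring whose interpretation is $A$.

Suppose that $N$ is a structure on $\omega_1$ with $M\equiv^{S_\zeta}N$, and let $B$ be its colouring. By Lemma \ref{lem:system} and Proposition \ref{prop:suslin}, there is an $S_\zeta$-system $h$ from $A$ to $B$. Both $B$ and $h$ belong to $V[G_\xi]$ for some $\xi$ with $\zeta+1<\xi<\theta$. Choose $\PP_\xi$-names $\dot B$ and $\dot h$ for them. Modify these names so that they denote $\dot A$ and the system of identity maps whenever they would otherwise fail to give a colouring and a system from $\dot A$ to it. This does not change their interpretations by $G$, and it makes $(\zeta,\dot A,\dot B,\dot h)$ a task.

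The task is chosen at some isomorphism stage $\eta$. By Lemma \ref{lem:iso}, $A$ and $B$ are isomorphic in $V[G_{\eta+1}]$, and so $M\cong N$ in $V[G]$. Conversely, if $M\cong N$, then II wins by following an isomorphism.
\end{proof}

In the case $\theta=\aleph_2$ we obtain a hierarchy of clocks that plays the part of the countable ordinals.

\begin{cor}
If $\ZFC$ is consistent, then it is consistent that there is a $\subseteq$-increasing sequence $(U_\nu:\nu<\omega_2)$ of wide Aronszajn trees such that every structure of size $\aleph_1$ has some $U_\nu$ as a universal equivalence tree.
\end{cor}

\begin{proof}
Start with $2^{\aleph_1}=\aleph_2$ and apply Theorem \ref{thm:main} with $\theta=\aleph_2$. Let $U_\nu$ be the disjoint union of the trees $C_\mu$ for $\mu\le\nu$. A winning strategy for II with clock $U_\nu$ is also one with clock $C_\nu$.
\end{proof}

In this model the least such $\nu$ is a Scott rank, below $\omega_2$, for every structure of size $\aleph_1$.

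I do not know whether $\Scott(\lambda)$ is consistent for any regular $\lambda>\aleph_1$. By Theorem \ref{thm:neg}, $\Scott(\aleph_2)$ would require $\mathfrak b>\aleph_2$. I also do not know whether $\Scott(\aleph_1)$ implies the existence of a Suslin tree.

\end{document}
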